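# A short proof that the cube-exchangeable measures form the Poulsen simplex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Austin proved that the ergodic measures are dense among the laws of processes invariant under the isometries of the infinite discrete cube. We prove this with one explicit construction: cut the cube along a sparse random set of directions, and run an independent copy of the given process on each piece. The proof uses only elementary probability. It gives weakly mixing approximations with an explicit total variation bound on each finite subcube.

## 1. Introduction

### The theorem

Identify the infinite cube $T=\mathbb F_2^{\oplus\mathbb N}$ with the family of finite subsets of $\mathbb N=\{1,2,\dots\}$, so that $+$ is symmetric difference. The group $\Gamma$ generated by the bit-flips and the finitely supported permutations of $\mathbb N$ consists of the maps

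$$\gamma(t)=\pi t+v,\qquad \pi\in \mathrm{Sym}_0(\mathbb N),\quad v\in T .$$

Let $K$ be a compact metric space, and let $\Gamma$ act on $K^T$ by $\tau_\gamma\omega=\omega\circ\gamma$. The invariant Borel probability measures are called *cube-exchangeable*. They form a compact convex set $\Pr^\Gamma K^T$ in the vague (weak\*) topology. Aldous [1, §16] asked for a representation theorem for these measures, and Austin found the following obstruction.

**Theorem 1** (Austin [2, Theorem 4.2]). *If $K$ has at least two points, then $\Pr^\Gamma K^T$ is the Poulsen simplex: its extreme points are dense.*

The terminology rests on standard facts. The invariant probability measures of a group of homeomorphisms of a compact metric space, if there are any, form a metrizable Choquet simplex whose extreme points are the ergodic measures [9, Propositions 12.3 and 12.4]. Here $\nu$ is *ergodic* if $\nu(C)\in\{0,1\}$ for every Borel set $C$ that is invariant up to null sets. The Poulsen simplex is the unique metrizable Choquet simplex with more than one point and dense extreme points [6]. Point masses at constant configurations are invariant, so our simplex has more than one point. The content of Theorem 1 is therefore that **the ergodic measures are dense**.

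### Previous proofs

I know of two proofs. Austin's follows the method of Glasner and Weiss [4] and has five steps.

1. Approximate $\frac12(\delta_{\mathbf 0}+\delta_{\mathbf 1})$ by a weakly mixing measure $\mu_0$ on $\{0,1\}^T$.
2. Given ergodic $\mu_1,\mu_2$, obtain an ergodic joining $\lambda$ from the ergodic decomposition theorem.
3. Apply the theorem that the product of a weakly mixing system and an ergodic system is ergodic to $\mu_0\otimes\lambda$.
4. Construct a factor of $\mu_0\otimes\lambda$ and show that it is close to $\frac12(\mu_1+\mu_2)$.
5. Iterate, and conclude by the Krein–Milman theorem.

Ibarlucía [5] recently proved a Bauer–Poulsen dichotomy for a large class of permutation groups, using existentially closed models in affine logic. It yields Theorem 1, and its analogue for $(\mathbb Z/m\mathbb Z)^{\oplus\mathbb N}$, once one knows that the Polish group $\mathrm{Sym}(\mathbb N)$ has property (T) and that the closure of $\Gamma$ does not.

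### What is new

The proof below approximates an arbitrary invariant measure directly, by the single formula (1). It needs no ergodic decomposition, joinings, theory of weak mixing, convexity argument, property (T) or model theory. It also gives an error bound that is uniform in the measure and in $K$.

The ingredients have precedents. For shifts, the density of ergodic measures goes back to Parthasarathy [8], and the classical proof on $\mathbb Z^d$ places independent copies of a process on the boxes of a randomly shifted grid (see [3, Chapter 14]). Independent colourings of the cells of a random partition are studied in [10], and cutting along random walls is used in [7]. The random set $S$ below already appears in Austin's first step [2, Lemma 4.1], where only the parity of $|t\cap S|$ is used.

The simplification comes from using the whole set $t\cap S$ to choose among infinitely many independent copies. Distant parts of the cube then read different copies with high probability, so the ergodic properties of the original measure play no role.

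## 2. The proof

Write $[n]=\{1,\dots,n\}$ and let $T_n\subset T$ be the family of subsets of $[n]$. Let $\mathcal F_n$ be the $\sigma$-algebra of Borel subsets of $K^T$ that depend only on the coordinates in $T_n$.

Fix $\mu\in\Pr^\Gamma K^T$ and $0<p<1$. Let $S\subseteq\mathbb N$ contain each integer independently with probability $p$. Independently of $S$, let $X=(X_a)_{a\in T}$ be a family of independent random elements of $K^T$, each with law $\mu$. Define

$$Y(t)=X_{t\cap S}(t)\qquad(t\in T),\tag{1}$$

and let $\mu_p$ be the law of $Y$.

**Theorem 2.**

* **(a)** $|\mu_p(A)-\mu(A)|\le np$ *for all $n$ and all $A\in\mathcal F_n$.*
* **(b)** *$\mu_p$ is $\Gamma$-invariant.*
* **(c)** *$\mu_p$ is ergodic.*

Continuous functions of finitely many coordinates are uniformly dense in $C(K^T)$, so (a) gives $\mu_p\to\mu$ as $p\to0$. Thus Theorem 2 implies Theorem 1.

**Proof.** **(a)** With probability at least $1-np$ the set $S$ misses $[n]$, and then $Y=X_\varnothing$ on $T_n$.

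**(b)** Given $\gamma(t)=\pi t+v$, put

$$S'=\pi^{-1}S,\qquad X'_a=X_{\pi a+(v\cap S)}\circ\gamma .$$

Since $\gamma(t)\cap S=\pi(t\cap S')+(v\cap S)$, we have

$$Y(\gamma(t))=X'_{t\cap S'}(t).\tag{2}$$

For each value of $S$, the map $a\mapsto\pi a+(v\cap S)$ is a bijection of $T$. As $\mu$ is invariant, the $X'_a$ are independent with law $\mu$ conditionally on $S$. Also $S'$ has the same law as $S$. Hence $(S',X')$ has the same law as $(S,X)$, and by (1) and (2), $Y\circ\gamma$ has the same law as $Y$.

**(c)** Let $\gamma_n(t)=\pi t+v$, where $\pi$ swaps $i$ with $n+i$ for each $i\in[n]$, and $v=\{2n+1,\dots,3n\}$. By (1) and (2), the restrictions of $Y$ and $Y\circ\gamma_n$ to $T_n$ are obtained by applying the same measurable function to

$$D=\big(S\cap[n],\,(X_a)_{a\in T_n}\big)\qquad\text{and}\qquad D'=\big(S'\cap[n],\,(X'_a)_{a\in T_n}\big).$$

Condition on $v\cap S=w$, for a fixed nonempty $w\subseteq v$. The sets $S\cap[n]$, $S'\cap[n]$ and $v\cap S$ depend on $S$ through three disjoint blocks of $\mathbb N$. Moreover, $D$ uses the copies with indices in $T_n$, while $D'$ uses those with indices $\pi a+w$ for $a\in T_n$. The latter indices are distinct, and they lie outside $T_n$ because they contain $w$.

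So under this conditioning $D$ and $D'$ are independent, and each has the unconditional law of $D$. The remaining event $v\cap S=\varnothing$ has probability $(1-p)^n$. Therefore

$$\big|\mu_p(A\cap\tau_{\gamma_n}^{-1}A)-\mu_p(A)^2\big|\le(1-p)^n\qquad\text{for all }A\in\mathcal F_n.\tag{3}$$

Now let $C$ be invariant up to $\mu_p$-null sets. The $\mathcal F_n$ increase and generate the Borel $\sigma$-algebra, so there are $A_n\in\mathcal F_n$ with $\mu_p(A_n\triangle C)\to0$. By (b), also $\mu_p\big((\tau_{\gamma_n}^{-1}A_n)\triangle C\big)\to0$. Taking $A=A_n$ in (3) and letting $n\to\infty$ gives $\mu_p(C)=\mu_p(C)^2$. ∎

This completes the proof of Theorem 1.

## 3. Complements

Nothing in this section is needed for Theorem 1.

### What else the same proof gives

**Marginals.** Since $Y(\varnothing)=X_\varnothing(\varnothing)$, the measures $\mu_p$ and $\mu$ have exactly the same one-site marginal.

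**Weak mixing.** Apply the argument for (c) to two independent copies of $(S,X)$, conditioning on nonempty values of both sets $v\cap S$. This gives (3) for $\mu_p\otimes\mu_p$ and $A\in\mathcal F_n\otimes\mathcal F_n$, with error $2(1-p)^n$. So $\mu_p\otimes\mu_p$ is ergodic, that is, $\mu_p$ is weakly mixing.

**Finer-grained cubes.** Let $G$ be any nontrivial countable abelian group, and take $T=G^{\oplus\mathbb N}$ and $\Gamma=T\rtimes\mathrm{Sym}_0(\mathbb N)$. Read $t\cap S$ as the vector that equals $t$ on $S$ and $0$ elsewhere, and $T_n$ as the set of vectors supported in $[n]$. In (c), let $v$ be any vector with support $\{2n+1,\dots,3n\}$, and condition on a nonzero value $w$ of $v\cap S$. The proof is otherwise unchanged. For $G=\mathbb Z/m\mathbb Z$ this gives an elementary proof of the extension suggested in [2, §5.5] and established in [5].

### Failure of representability

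Austin combines Theorem 1 with a separate result on Bauer simplices to show that some cube-exchangeable laws have no representation of Aldous–Hoover–Kallenberg type [2, Corollary 4.3]. This also has a short direct proof.

The data for a representation [2, Definitions 2.1 and 2.2] are:

* disjoint index sets $R_1,R_2,\dots$ on which $\Gamma$ acts with only infinite orbits;
* equivariant maps $\phi_i$ from $T$ to the finite subsets of $R_i$;
* a $\Gamma$-covariant family of probability kernels $(\kappa_t)_{t\in T}$ with values in $K$.

Put $\phi(t)=\bigcup_i\phi_i(t)$. Let $U_*$ and $U_r$, for $r\in\bigcup_iR_i$, be independent and uniform on $[0,1]$. Given these variables, draw the $Z(t)$ independently with laws $\kappa_t\big(U_*,(U_r)_{r\in\phi(t)}\big)$. The law of such a process $Z$ is called *representable*.

**Proposition 3.** *On the cube $T=\mathbb F_2^{\oplus\mathbb N}$, every representable law is a mixture of i.i.d. laws. If $K$ has at least two points, some cube-exchangeable law is not representable.*

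**Proof.** We claim that the sets $\phi(t)$ are pairwise disjoint. If not, then after translating there are $i$, $u\ne\varnothing$ and $r\in\phi_i(\varnothing)\cap\phi_i(u)$. Write $\sigma_u$ for translation by $u$, and let $H$ be the group of even finitely supported permutations of $\mathbb N$.

Since $H$ is infinite and simple, every action of $H$ on a finite set is trivial. Now $H$ preserves $\phi_i(\varnothing)$ and $\sigma_uH\sigma_u$ preserves $\phi_i(u)$, so both groups fix $r$. Hence $r$ is fixed by

$$(\sigma_u\pi\sigma_u)\pi^{-1}=\sigma_{u+\pi u}\qquad\text{for every }\pi\in H.$$

A 3-cycle $\pi$ with exactly one of its three points in $u$ gives $|u+\pi u|=2$. Conjugating by $H$ and taking products, we find that every translation by a set of even size fixes $r$. These translations and $H$ generate a subgroup of index 4 in $\Gamma$. So $r$ has a finite orbit, a contradiction.

By the claim, the $Z(t)$ are independent given $U_*$. By covariance and the transitivity of $\Gamma$ on $T$, they have the same conditional law. This proves the first assertion.

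For the second, colour the sets of even size with one point of $K$ and those of odd size with another, and swap the two colours with probability $\frac12$. This process is cube-exchangeable, and its values at $\varnothing$ and $\{1\}$ always differ. In a mixture of i.i.d. two-valued processes they would agree with probability at least $\frac12$. ∎
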